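# A short proof of Duong's blow-up theorem for the complex semilinear heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duong constructed a complex solution of $\partial_tu=\Delta u+u^p$ that blows up at one point, with sharp profiles for both its real and its imaginary part. We prove his theorem by one heat-kernel lemma and one contraction, applied to $v=\mathrm{const}\cdot u^{1-p}$. The proof gives a single pointwise estimate on all of $\mathbb R^n\times[0,T)$, from which every conclusion is read off. It also improves the error rates and works for all real $p>1$.

## 1. Introduction

We study
$$\partial_tu=\Delta u+u^p,\qquad u:\mathbb R^n\times[0,T)\to\mathbb C. \tag{1}$$
Non-integer powers are principal powers. Throughout,
$$q=\frac1{p-1},\qquad b=\frac{(p-1)^2}{4p},\qquad \tau=T-t,\qquad s=-\ln\tau,\qquad z=\frac{x}{\sqrt{\tau s}},$$
$$f_0(z)=(p-1+b|z|^2)^{-q},\qquad g_0(z)=|z|^2f_0(z)^p .$$

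**Theorem A** (Duong [5, Theorem 1.1]). *Let $p\ge2$ be an integer and $p_1\in(0,1)$. For every small $T>0$ there are bounded initial data for which (1) has a unique solution on $[0,T)$, with the following properties.*

*(i) The solution blows up at time $T$, only at the origin, and*
$$\|\tau^qu-f_0(z)\|_{L^\infty(\mathbb R^n)}\le Cs^{-1/2},\qquad \|s\,\tau^q\operatorname{Im}u-g_0(z)\|_{L^\infty(\mathbb R^n)}\le Cs^{-p_1/2}. \tag{2}$$

*(ii) As $t\to T$, $u(t)$ converges locally uniformly on $\mathbb R^n\setminus\{0\}$ to some $u^*\in C^2(\mathbb R^n\setminus\{0\})$. As $x\to0$,*
$$u^*(x)\sim U^*(x):=\left[\frac{(p-1)^2|x|^2}{8p\,|\ln|x||}\right]^{-q},\qquad \operatorname{Im}u^*(x)\sim\frac{2p}{(p-1)^2}\,\frac{U^*(x)}{|\ln|x||}. \tag{3}$$

### Previous work

Real solutions with profile $f_0$ were constructed by Bricmont–Kupiainen [3] and Merle–Zaag [11]. For $p=2$, Nouaili–Zaag [12] constructed complex ones, and Harada [8] classified complex profiles in one dimension under additional hypotheses. Duong proved Theorem A in [5]. In [6] he extended it to real $p>1$, for $p_1<\min\{\frac{p-1}4,\frac12\}$.

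These are the only proofs of Theorem A that I know, and both follow [3, 11]. The proof in [5] linearizes around a corrected profile and splits the perturbation into ten components. It uses the Bricmont–Kupiainen estimates for a Hermite operator with a time-dependent potential, and closes with a degree argument. A Giga–Kohn criterion and a second, localized analysis then give single-point blow-up and (3).

Hou–Nguyen–Wang [9] (real solutions, $p=2$) and Chen–Hou–Nguyen–Wang [4] (Ginzburg–Landau) avoid the spectral and topological arguments. They use dynamic rescaling and singularly weighted $H^k$ estimates, with $k=2n+10$ in [9]. They also prove stability, which is not addressed here. Their theorems do not cover the imaginary part in (1) or the final profiles (3).

### What is new

Set
$$r^2=2\tau+|x|^2,\qquad \rho=\min\{T,r^2\},\qquad L=-\ln\rho,\qquad U=\Big((p-1)\tau+\frac{b|x|^2}{L}\Big)^{-q}.$$

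**Theorem 1.** *Let $n\ge1$, $p\in(1,\infty)$, $c\in\mathbb R$ and $\gamma\in[\frac12,1)$. There are $T_1,C>0$, depending only on these, such that the following holds for $0<T\le T_1$. For some $A,B\in\mathbb C$, equation (1) has a classical solution with $u(x,0)=(A+B|x|^2)^{-q}$ and*
$$|u-U|+\Big|L\operatorname{Im}u-c\,\frac{|x|^2}{L}\,U^p\Big|\le CL^{-\gamma}\,U\qquad\text{on }\mathbb R^n\times[0,T). \tag{4}$$

**Corollary 2.** *For $c=1$ and $T_1$ small, this solution has all the properties in Theorem A, with both right-hand sides in (2) replaced by $Cs^{-\gamma}$.*

The case $\gamma=\frac12$ gives Theorem A for all $p_1$ at once. Larger $\gamma$ improves both rates. Three observations make the proof short.

1. The equation for $u^{1-p}$ is a perturbation of the *free* heat equation. No potential, spectral decomposition or cut-off is needed.
2. The logarithm $L$ depends on the space-time distance to the singularity. So one estimate covers all regions, up to $t=T$.
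3. The norm $|\operatorname{Re}a|+L|\operatorname{Im}a|$ on $\mathbb C$ is submultiplicative. So the computation that controls the real part also controls the imaginary part, to one more power of $L$.

Several ingredients have precedents. Turning blow-up into vanishing by a substitution is classical; see [2], and [7] for formal and numerical use of $1/u$. Subtracting a quadratic polynomial whose coefficient depends on the scale is borrowed from free boundary theory [1]. Modulation parameters obeying a Riccati law appear in [4, 9]. Integrating unstable quantities backward from the final time is the Lyapunov–Perron method. Global space-time bounds resembling $U$ are known for real radially decreasing solutions [13].

Besides Duhamel's formula, Gronwall's lemma and Banach's fixed point theorem, we use only interior regularity for the heat equation [10], in the following form.

**(R)** If $w$ and $(\partial_t-\Delta)w$ are bounded in $B_{2d}(x_0)\times(t_0-4d^2,t_0)$, then $w$ and $\nabla w$ are uniformly Hölder continuous in $B_d(x_0)\times(t_0-d^2,t_0)$. If moreover $(\partial_t-\Delta)w$ is uniformly Hölder continuous in the larger cylinder, so are $\partial_tw$ and $\nabla^2w$ in the smaller one.

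## 2. The substitution

We use $(x,\tau)\in Q=\mathbb R^n\times(0,T]$ as variables and assume $s_0:=-\ln T\ge2$. Constants $C$ never depend on $T$.

Let $\nu=4p/(p-1)$, so that $qb=1/\nu$ and $qp=\nu/4$. Let $u=(bv)^{-q}$, where $v\neq0$ and $|\arg v|$ is small. Then
$$\partial_tu=\frac{u^p}{\nu}\,\partial_\tau v,\qquad \nabla u=-\frac{u^p}{\nu}\,\nabla v,\qquad \nabla(u^p)=-\frac\nu4\,u^p\,\frac{\nabla v}{v}.$$
Hence (1) is equivalent to
$$(\partial_\tau+\Delta)v=\nu+F,\qquad F=\nu\,\frac{G\cdot G}{v},\qquad G=\tfrac12\nabla v. \tag{5}$$
The dot product is complex bilinear. The polynomial
$$P=|x|^2-2n\tau$$
satisfies $(\partial_\tau+\Delta)P=0$.

As motivation only, try $v\approx\nu\tau+P/\lambda(s)$ for $|x|^2\lesssim\tau$. Then $F\approx|x|^2/(\tau\lambda^2)$, and matching the coefficients of $|x|^2$ in (5) gives $\lambda'\approx1$. So $\lambda\approx s+i\theta$. The imaginary constant of integration will produce $g_0$.

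Put
$$Y=r^2/\tau\ge2,\qquad V=\nu\tau+|x|^2/L,$$
so that $U=(bV)^{-q}$. Since $\tau\le\rho\le r^2$ and $\nu>4$,
$$s_0\le L\le s\le L+\ln Y\le LY,\qquad r^2/V\le\min\{Y,L\}. \tag{6}$$
Also, $L$ varies slowly. If $r(x',\tau')^2\le N\,r(x,\tau)^2$ with $N\ge1$, then
$$L(x,\tau)\le L(x',\tau')+\ln N\le(1+\ln N)\,L(x',\tau'). \tag{7}$$

## 3. A lemma on the heat equation

Fix $\alpha\in(0,1)$ and $k\ge0$, and let $W=L^{-k}Y^\alpha$. Let $F$ be continuous on $Q$ and radial in $x$, with $F/W$ bounded. Write $K(y)=(4\pi)^{-n/2}e^{-|y|^2/4}$. For $0\le\tau<\sigma\le T$ define
$$E_\sigma(x,\tau)=\big(e^{(\sigma-\tau)\Delta}F(\cdot,\sigma)\big)(x),$$
$$m_F(\sigma)=\frac{\sigma}{2n}\,\Delta E_\sigma(0,0)=\frac1{2n}\int_{\mathbb R^n}F(\sqrt\sigma\,y,\sigma)\,\Delta K(y)\,dy. \tag{8}$$
We correct the Duhamel integral, and half its gradient, by Taylor terms taken at the point $(0,0)$:
$$\begin{aligned}
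\Psi F&=-\int_\tau^TE_\sigma(x,\tau)\,d\sigma+\int_0^TE_\sigma(0,0)\,d\sigma+P\int_\rho^Tm_F(\sigma)\frac{d\sigma}\sigma,\\
\Gamma F&=-\frac12\int_\tau^T\nabla E_\sigma(x,\tau)\,d\sigma+x\int_\rho^Tm_F(\sigma)\frac{d\sigma}\sigma .
\end{aligned}$$
These operators are linear and map real functions to real ones. The function $\Psi F$ is continuous and radial, and $\Gamma F$ is a continuous radial vector field.

**Lemma 3.** *If $|F|\le W$, then, with $C=C(n,k,\alpha)$,*
$$|\Psi F|\le Cr^2L^{-k},\qquad |\Gamma F|\le CrL^{-k}Y^{\alpha/2}.$$

*Proof.* For $0<h\le\sigma$ we have $r(x+\sqrt h\,y,\sigma)^2\le(2+|y|^2)\,r(x,\sigma)^2$. By (7),
$$W(x+\sqrt h\,y,\sigma)\le(2+|y|^2)^{k+\alpha}\,W(x,\sigma).$$
Taking $h=\sigma-\tau$ and integrating against $|\nabla^jK(y)|$ gives
$$|\nabla^jE_\sigma(x,\tau)|\le C_j(\sigma-\tau)^{-j/2}\,W(x,\sigma),\qquad j\ge0. \tag{9}$$
Now fix $(x,\tau)\in Q$, and let $r,\rho,L,Y$ denote the values at this point. We split the integrals at $\sigma=\rho$.

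*The range $\sigma\le\rho$.* The terms with $m_F$ are absent here. Since $r(0,\sigma)^2\le r(x,\sigma)^2\le3r^2$, (7) gives
$$W(x,\sigma)+W(0,\sigma)\le CL^{-k}(r^2/\sigma)^\alpha .$$
By (9), the contribution to $\Psi F$ is at most
$$CL^{-k}\int_0^{r^2}(r^2/\sigma)^\alpha\,d\sigma\le Cr^2L^{-k}.$$
For $\sigma>\tau$ we have $\sigma^2\ge\tau(\sigma-\tau)$. So the contribution to $\Gamma F$ is at most
$$CL^{-k}Y^{\alpha/2}r^\alpha\int_\tau^{r^2}(\sigma-\tau)^{-(1+\alpha)/2}\,d\sigma\le CrL^{-k}Y^{\alpha/2}.$$

*The range $\rho<\sigma\le T$.* If this range is nonempty, then $\rho=r^2<\sigma$. Let $|x'|\le|x|$ and $0\le\tau'\le\tau$. Then $\sigma-\tau'\ge\sigma/2$ and $r(x',\sigma)^2\le3\sigma$. By (7) and (9),
$$|\nabla^jE_\sigma(x',\tau')|\le C_j\sigma^{-j/2}M_\sigma,\qquad M_\sigma:=L^{-k}\big(1+\ln(3\sigma/r^2)\big)^k .$$
Since $\partial_\tau E_\sigma=-\Delta E_\sigma$, a time derivative counts as two space derivatives. Since $E_\sigma$ is radial, at $(0,0)$ we have
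$$\nabla E_\sigma=0,\qquad \nabla^2E_\sigma=\frac{2m_F(\sigma)}\sigma\,\mathrm{Id},\qquad \partial_\tau E_\sigma=-\frac{2n\,m_F(\sigma)}\sigma .$$
Apply Taylor's formula in $h\in[0,1]$ to $E_\sigma(hx,h^2\tau)$ with third-order remainder, and to $(\nabla E_\sigma)(hx,h^2\tau)$ with second-order remainder. As $r^2<\sigma$, we obtain
$$\Big|E_\sigma(x,\tau)-E_\sigma(0,0)-\frac{m_F(\sigma)}\sigma P\Big|+r\,\Big|\frac12\nabla E_\sigma(x,\tau)-\frac{m_F(\sigma)}\sigma x\Big|\le C\,\frac{r^3}{\sigma^{3/2}}\,M_\sigma .$$
The integral of the right side over $\sigma\in(r^2,\infty)$ is $Cr^2L^{-k}$. ∎

## 4. Proof of Theorem 1

Put
$$\theta=c\nu,\qquad \varepsilon=\frac{1-\gamma}3,\qquad \beta=\gamma+\varepsilon,\qquad \alpha=\gamma+2\varepsilon .$$
Then $\frac12\le\gamma<\beta<\alpha<1$. For $a\in\mathbb C$ and $\ell\ge1$, let $|a|_\ell=|\operatorname{Re}a|+\ell\,|\operatorname{Im}a|$. Expanding the product, and using $1/a=\bar a/|a|^2$, we get
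$$|aa'|_\ell\le|a|_\ell\,|a'|_\ell,\qquad |1/a|_\ell=|a|_\ell/|a|^2. \tag{10}$$

### The map

Consider pairs $\xi=(F,\mu)$ of continuous complex functions, with $F$ defined on $Q$ and radial in $x$, and $\mu$ defined on $[s_0,\infty)$. Those with finite norm
$$\|\xi\|=\max\Big\{\sup_Q\,L^{1+\beta}Y^{-\alpha}|F|_L,\ \ \sup_{s\ge s_0}\,s^\gamma|\mu(s)|_s\Big\}$$
form a real Banach space. Let $\mathcal B$ be its closed unit ball. For $\xi\in\mathcal B$ define
$$\lambda(s)=s+i\theta+\int_{s_0}^s\operatorname{Re}\mu-i\int_s^\infty\operatorname{Im}\mu,$$
so that $\lambda'=1+\mu$, and
$$v=\nu\tau+\frac{P}{\lambda(L)}+\Psi F,\qquad G=\frac{x}{\lambda(L)}+\Gamma F. \tag{11}$$
Our map is $\xi\mapsto(\widehat F,\widehat\mu)$, where
$$\widehat F=\nu\,\frac{G\cdot G}{v},\qquad \widehat\mu(s)=\lambda(s)^2\,m_{\widehat F}(e^{-s})-1. \tag{12}$$
We show that it is well defined and is a contraction of $\mathcal B$ when $s_0$ is large.

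The following notation tracks sizes and Lipschitz constants together. Let $Z$ be a function on $Q$ depending on $\xi$, and let $\omega>0$ be a function on $Q$ independent of $\xi$. We write $Z=\mathcal O(\omega)$ if, at every point of $Q$ and for all $\xi,\xi'\in\mathcal B$,
$$|Z(\xi)|_L\le C\omega\qquad\text{and}\qquad |Z(\xi)-Z(\xi')|_L\le C\omega\,\|\xi-\xi'\|.$$
Vectors are treated componentwise. If $Z$ is real-linear in $\xi$, the first bound implies the second. By (10), we have two rules:

- $\mathcal O(\omega)\,\mathcal O(\omega')=\mathcal O(\omega\omega')$.
- If $Z=\mathcal O(\omega)$ and $|Z|\ge\omega/2$, then $1/Z=\mathcal O(1/\omega)$. For the Lipschitz bound, write $1/Z-1/Z'=(Z'-Z)(1/Z)(1/Z')$.

### Step 1: the size of $v$

Apply Lemma 3 to $\operatorname{Re}F$ with $k=1+\beta$, and to $\operatorname{Im}F$ with $k=2+\beta$. This gives
$$\Psi F=\mathcal O(r^2L^{-1-\beta}),\qquad \Gamma F=\mathcal O(rL^{-1-\beta}Y^{\alpha/2}). \tag{13}$$
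Since $|\operatorname{Re}\mu|\le s^{-\gamma}$ and $|\operatorname{Im}\mu|\le s^{-1-\gamma}$,
$$\lambda(L)=L+i\theta+\mathcal O(L^{1-\gamma}).$$
Note that $L\pm i\theta=\mathcal O(L)$. For large $s_0$ we have $|\lambda(L)|\ge L/2$, so $1/\lambda(L)=\mathcal O(1/L)$. Dividing the identity $(L-i\theta)\lambda(L)=L^2+\mathcal O(L^{2-\gamma})$ by $L^2\lambda(L)$ gives
$$\frac1{\lambda(L)}=\frac1L-\frac{i\theta}{L^2}+\mathcal O(L^{-1-\gamma}).$$
Insert this and (13) into (11), and use $\tau\le V$ and $r^2/L\le V$. We obtain
$$v=V-i\theta\,\frac{|x|^2}{L^2}+\mathcal O(VL^{-\gamma}). \tag{14}$$
Thus $v=\mathcal O(V)$, and $|v-V|\le CVL^{-\gamma}\le V/2$ for large $s_0$. Hence $1/v=\mathcal O(1/V)$. In particular, $\widehat F$ is well defined, continuous and radial.

### Step 2: the estimate for $\widehat F$

By (13), $G=\mathcal O(rL^{-1}+rL^{-1-\beta}Y^{\alpha/2})$. Therefore
$$\widehat F=\mathcal O\Big(\frac{r^2}V\,L^{-2}+\frac{r^2}V\,L^{-2-2\beta}Y^\alpha\Big).$$
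By (6), we may bound $r^2/V$ by $Y^\alpha L^{1-\alpha}$ in the first term and by $L$ in the second. Since $2\beta>\alpha$,
$$\widehat F=\mathcal O(L^{-1-\alpha}Y^\alpha)=\mathcal O\big(s_0^{-\varepsilon}\,L^{-1-\beta}Y^\alpha\big). \tag{15}$$

### Step 3: the estimate for $\widehat\mu$

Here powers of $Y$ are harmless, because they will be integrated against a Gaussian. Recall that $s=-\ln\tau$. By (6),
$$\lambda(s)-\lambda(L)=\int_L^s(1+\mu)=\mathcal O(Y).$$
Hence $\lambda(s)/\lambda(L)=1+\mathcal O(Y/L)$ and $\lambda(s)=\mathcal O(LY)$. Also $v-\nu\tau=\mathcal O(r^2/L)$, by (11) and (13). Using $r/\sqrt\tau=Y^{1/2}$ and $r^2/V\le Y$, we find
$$\frac{\lambda(s)\,G}{\sqrt\tau}=\frac x{\sqrt\tau}+\mathcal O(L^{-\beta}Y^2),\qquad \frac{\nu\tau}v=1-\frac{v-\nu\tau}{v}=1+\mathcal O(Y/L).$$
Take the dot product of the first expression with itself and multiply by the second. This gives
$$R:=\lambda(s)^2\widehat F-\frac{|x|^2}\tau=\mathcal O(L^{-\beta}Y^5).$$
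Since $1\le s/L\le Y$, it follows that
$$|R(\xi)|_s\le Cs^{-\beta}Y^7,\qquad |R(\xi)-R(\xi')|_s\le Cs^{-\beta}Y^7\,\|\xi-\xi'\|.$$
Integration by parts gives $\frac1{2n}\int|y|^2\Delta K\,dy=1$, so $\widehat\mu(s)=m_R(e^{-s})$. In the integral (8), the kernel is real and $Y=2+|y|^2$. Hence $\widehat\mu$ is continuous, and
$$|\widehat\mu(\xi)|_s\le Cs_0^{-\varepsilon}s^{-\gamma},\qquad |\widehat\mu(\xi)-\widehat\mu(\xi')|_s\le Cs_0^{-\varepsilon}s^{-\gamma}\,\|\xi-\xi'\|. \tag{16}$$

By (15) and (16), the map (12) sends $\mathcal B$ into the ball of radius $Cs_0^{-\varepsilon}$ and has Lipschitz constant at most $Cs_0^{-\varepsilon}$. For every sufficiently small $T$ it therefore has a fixed point $(F,\mu)\in\mathcal B$.

### Step 4: the fixed point is a solution

At the fixed point, $\lambda'=1+\mu=\lambda^2m_F(e^{-s})$, that is, $(1/\lambda)'=-m_F(e^{-s})$. Integrating from $s_0$ to $L=-\ln\rho$ gives
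$$\frac1{\lambda(L)}+\int_\rho^Tm_F(\sigma)\frac{d\sigma}\sigma=\frac1{\lambda(s_0)} .$$
So $\rho$ and $L$ drop out of (11):
$$v=\nu\tau+\frac P{\lambda(s_0)}+\int_0^TE_\sigma(0,0)\,d\sigma-\int_\tau^TE_\sigma(x,\tau)\,d\sigma,\qquad G=\tfrac12\nabla v .$$
This is Duhamel's formula for $(\partial_\tau+\Delta)v=\nu+F$. The data at $\tau=T$ have the form $bv=A+B|x|^2$.

The function $F$ is locally bounded, so $v$ and $\nabla v$ are locally Hölder continuous by (R). Then so is $F=\widehat F=\nu\,G\cdot G/v$. By (R) again, $v$ is a classical solution of (5).

Put $\eta=v/V-1$. By (14),
$$|\eta|\le CL^{-\gamma},\qquad \Big|L\operatorname{Im}\eta+\theta\,\frac{|x|^2}{LV}\Big|\le CL^{-\gamma}. \tag{17}$$
In particular $L|\operatorname{Im}\eta|\le C$. For small $T$, Section 2 shows that
$$u=(bv)^{-q}=U\,(1+\eta)^{-q}$$
solves (1), and $|u-U|\le CL^{-\gamma}U$. Integrating the derivative of $(1+\eta)^{-q}$ along the segment from $\operatorname{Re}\eta$ to $\eta$ gives
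$$\big|\operatorname{Im}(1+\eta)^{-q}+q\operatorname{Im}\eta\big|\le C|\eta|\,|\operatorname{Im}\eta|\le CL^{-1-\gamma}.$$
Combine this with (17) and the identity $q\theta/V=c/(bV)=c\,U^{p-1}$. The result is (4). ∎

## 5. Proof of Corollary 2 and Theorem A

Take $c=1$. For small $T$, (4) gives $|u-U|\le U/2$, and hence $|\arg u|\le\pi/4$.

**Uniqueness.** For each $T'<T$, $u$ is bounded on $\mathbb R^n\times[0,T']$. For every $w\in\mathbb C$,
$$|u^p-w^p|\le C(|u|+|w|)^{p-1}|u-w|.$$
This is clear for integer $p$. For other $p$, use the mean value inequality if $\operatorname{Re}w\ge0$, and $|u|+|w|\le C|u-w|$ otherwise. Duhamel's formula and Gronwall's lemma now give uniqueness among solutions bounded on each such strip.

**Blow-up set.** We have $|u(0,t)|\ge\frac12((p-1)\tau)^{-q}\to\infty$. If $|x|\ge\delta>0$, then $L\le-\ln\min\{T,\delta^2\}$. So $U$ and $u$ are bounded on $\{|x|\ge\delta\}\times[0,T)$, and the origin is the only blow-up point.

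**The estimates (2).** Let $\zeta=x/\sqrt{\tau L}=\sqrt{s/L}\,z$. Multiplied by $\tau^q$, estimate (4) reads
$$|\tau^qu-f_0(\zeta)|+|L\,\tau^q\operatorname{Im}u-g_0(\zeta)|\le CL^{-\gamma}f_0(\zeta). \tag{18}$$

Suppose first that $|z|\le s^{p-1}$. By (6), $0\le s-L\le\ln(2+s|z|^2)\le C\ln s$. So, for small $T$,
$$0\le \frac sL-1\le \frac{C\ln s}{s}\le Cs^{-\gamma}.$$
The functions $f_0$, $g_0$, $z\cdot\nabla f_0$ and $z\cdot\nabla g_0$ are bounded. Hence replacing $\zeta$ by $z$ and $L$ by $s$ in (18) costs at most $Cs^{-\gamma}$.

Suppose next that $|z|>s^{p-1}$. Then $f_0(\zeta)\le f_0(z)\le Cs^{-2}$. Also $g_0\le f_0/b$ and $\tau^q|u|\le2f_0(\zeta)$. So each of $s\tau^q|u|$, $f_0(z)$ and $g_0(z)$ is at most $C/s$.

In both cases,
$$|\tau^qu-f_0(z)|+|s\,\tau^q\operatorname{Im}u-g_0(z)|\le Cs^{-\gamma}.$$

**The final profiles (3).** Away from $x=0$, both $u$ and $u^p$ are bounded up to $t=T$. Applying the two parts of (R) in turn shows that $u$, $\nabla u$ and $\nabla^2u$ are uniformly Hölder continuous near each point $(x_0,T)$ with $x_0\ne0$. Thus $u(t)$ converges in $C^2_{\rm loc}(\mathbb R^n\setminus\{0\})$ to some $u^*$.

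Fix $x$ with $0<|x|^2<T$ and let $\tau\to0$. Then
$$L\to2|\ln|x||,\qquad U\to U^*(x),\qquad \frac{|x|^2}L\,U^{p-1}\to\frac1b .$$
So (4) becomes
$$|u^*-U^*|+\Big|\,2|\ln|x||\,\operatorname{Im}u^*-\frac{U^*}b\Big|\le C\,|\ln|x||^{-\gamma}\,U^* .$$
Since $1/(2b)=2p/(p-1)^2$, this proves (3), with a rate. ∎

## References

1. J. Andersson, H. Shahgholian, G. S. Weiss, *Uniform regularity close to cross singularities in an unstable free boundary problem*, Comm. Math. Phys. 296 (2010); arXiv:0905.2811.
2. A. Boumenir, *Study of the blow-up set by transformation*, J. Math. Anal. Appl. 201 (1996), 697–714.
3. J. Bricmont, A. Kupiainen, *Universality in blow-up for nonlinear heat equations*, Nonlinearity 7 (1994), 539–575.
4. J. Chen, T. Y. Hou, V. T. Nguyen, Y. Wang, *On the stability of blowup solutions to the complex Ginzburg–Landau equation in $\mathbb R^d$*, arXiv:2407.15812.
5. G. K. Duong, *Profile for the imaginary part of a blowup solution for a complex-valued semilinear heat equation*, arXiv:1712.07183.
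6. G. K. Duong, *A blowup solution of a complex semi-linear heat equation with an irrational power*, arXiv:1804.00560.
7. M. Fasondini, J. R. King, J. A. C. Weideman, *Blow up in a periodic semilinear heat equation*, Physica D 446 (2023), 133660.
8. J. Harada, *Blowup profile for a complex valued semilinear heat equation*, J. Funct. Anal. 270 (2016).
9. T. Y. Hou, V. T. Nguyen, Y. Wang, *$L^2$-based stability of blowup with log correction for semilinear heat equation*, arXiv:2404.09410.
10. G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996, Chapters IV and VII.
11. F. Merle, H. Zaag, *Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$*, Duke Math. J. 86 (1997), 143–195.
12. N. Nouaili, H. Zaag, *Profile for a simultaneously blowing up solution to a complex valued semilinear heat equation*, Comm. Partial Differential Equations 40 (2015); arXiv:1306.4435.
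13. Ph. Souplet, *A simplified approach to the refined blowup behavior for the nonlinear heat equation*, SIAM J. Math. Anal. 51 (2019).
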